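\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Thirteen Points, K\"ahler Manifolds, and\\ Bimeromorphic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of twistor theory, of the theorem of Campana and
LeBrun--Poon that Fujiki's class $\CC$ is not stable under small deformations.
A 3-fold obtained from $\CP_3$ by one blow-up and one blow-down is shown to be
the central fiber of a holomorphic family whose other fibers all have
algebraic dimension zero and lie outside $\CC$.
\end{abstract}

For compact complex manifolds, the existence of a K\"ahler metric persists
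under small deformations, as Kodaira and Spencer \cite{KS} proved in 1960.
Membership in Fujiki's class\footnote{A compact complex manifold is of
\emph{class $\CC$} if it is bimeromorphic to a compact K\"ahler manifold, and
\emph{Moishezon} if it is bimeromorphic to a projective one. Our manifolds are
connected. A \emph{family} is a proper holomorphic submersion onto a disk about
$0\in\C$.} $\CC$ does not persist. This was discovered by Campana \cite{C2} and
by LeBrun and Poon \cite{LP}, in both cases by means of twistor
spaces.\footnote{These are also the proofs cited in the survey \cite{Po}.
Campana's article has a sequel \cite{C3}, which we have been unable to consult;
our comparisons are with the twistor argument.} The proof in \cite{LP} rests on
three other papers: LeBrun's construction of Moishezon twistor spaces \cite{L1},
his analysis of their deformations \cite{L2}, and Campana's theorem, proved with
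cycle spaces, that a twistor space of class $\CC$ is Moishezon \cite{C1}. It
also uses the Ward correspondence to control meromorphic functions.

The proof below needs none of these results. We keep the plan of \cite{L2,LP},
which is to find a blown-up plane inside a Moishezon 3-fold, move the blown-up
points, make the 3-fold follow, and read off its algebraic dimension from the
surface. But we apply this plan to a 3-fold with $b_2=1$, for which each step
takes only a few lines. The 3-fold itself is not new: its construction was used
by Nakamura \cite{Na} and Koll\'ar \cite[\S5]{Ko}, and is described in detail by
Bonavero \cite[\S1.4]{Bo}. Every property of it that we need is proved here.

\bigskip

We begin with the notion that allows a 3-fold to follow a surface.

\begin{definition}
A smooth hypersurface $D$ in a compact complex manifold $Z$ is \emph{costable}
if, for each family $X_t$ with $X_0=D$, there exist, over a smaller disk, a
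family $Z_t$ with $Z_0=Z$ and embeddings $X_t\hookrightarrow Z_t$ which depend
holomorphically on $t$ and reduce to the given inclusion at $t=0$.
\end{definition}

Besides Hodge theory and the Kodaira embedding theorem, we will use two general
results from the 1970s.
\begin{itemize}
\item \emph{Horikawa's criterion} (\cite[\S8]{Ho}; see also
\cite[Theorem II.33]{Ma}). If $H^2(Z,T_Z(-D))=0$, then $D$ is
costable.\footnote{Horikawa's theorem extends a holomorphic map $i:D\to Z$ over
any given small deformation of $D$, provided that
$H^q(Z,T_Z)\to H^q(D,i^*T_Z)$ is surjective for $q=1$ and injective for $q=2$.
For the inclusion of a hypersurface, these two conditions amount to the stated
vanishing, and the extended maps are embeddings for small $t$.}
\item \emph{The Fujiki--Nakano criterion} \cite{N,FN}. Suppose that a smooth
hypersurface in a complex manifold $Y$ is a holomorphic $\CP_1$-bundle over a
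manifold $\Gamma$, and that its normal bundle has degree $-1$ on the fibers.
Then $Y$ is the blow-up of a complex manifold along a copy of $\Gamma$, with the
given bundle as exceptional divisor.
\end{itemize}

The second of these provides our central fiber.

\begin{proposition}\label{build}
There exist a compact complex 3-manifold $Z$, bimeromorphic to $\CP_3$, and a
smooth surface $D\subset Z$ such that
$$b_2(Z)=1,\qquad K_Z\cong\OO(-2D),$$
and $D$ is the blow-up of $\CP_2$ at $13$ distinct points of a smooth conic.
\end{proposition}

\begin{proof}
On a smooth quadric $Q\cong\CP_1\times\CP_1$ in $\CP_3$, choose a smooth
connected curve $C$ of bidegree $(3,10)$. Let $P$ be a plane transverse to both
$Q$ and $C$. Then $P\cap C$ consists of $13$ distinct points of the smooth conic
$P\cap Q$.

Let $Y$ be the blow-up of $\CP_3$ along $C$, with exceptional divisor $E$, and
let $P'$ and $Q'$ be the proper transforms of $P$ and $Q$. The surface $P'$ is
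also the total transform of $P$, and is the blow-up of $P$ at the $13$ points.
The surface $Q'$ is a copy of $Q$, on which $E$ cuts out $C$. We have linear
equivalences
\begin{equation}\label{can}
Q'\sim 2P'-E,\qquad K_Y\sim-4P'+E\sim-2P'-Q'.
\end{equation}
If $\ell\subset Q'$ is any line of the ruling for which $C\cdot\ell=3$, then
$$P'\cdot\ell=1,\qquad Q'\cdot\ell=2-3=-1.$$
The Fujiki--Nakano criterion therefore gives a blow-down $\beta:Y\to Z$ which
collapses the lines $\ell$ to the points of a smooth curve $\Gamma$. The
manifold $Z$ is bimeromorphic to $\CP_3$, and $b_2(Z)=b_2(Y)-1=1$.

No $\ell$ lies in $P'$, since the conic $P\cap Q$ contains no line. Hence each
$\ell$ meets $P'$ just once, and transversely. Now the lines $\ell$ are the only
non-trivial fibers of $\beta$, and their tangent vectors are the only non-zero
vectors killed by $d\beta$. Thus $\beta$ maps $P'$ isomorphically onto a smooth
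surface $D\subset Z$. Finally, (\ref{can}) shows that $K_Z\otimes\OO(2D)$ is
trivial on $Z-\Gamma=Y-Q'$. As $\Gamma$ has codimension $2$, it is trivial on
$Z$ by Hartogs' theorem.
\end{proof}

The following standard consequence of Hodge theory will be used twice, first for
the central fiber and later for its neighbors.

\begin{lemma}\label{hodge}
If $Z$ is a manifold of class $\CC$ with $b_2(Z)=1$, then $H^1(Z,\Omega^1_Z)$ is
one-dimensional and $Z$ is Moishezon.
\end{lemma}

\begin{proof}
The Dolbeault numbers of a manifold of class $\CC$ satisfy
$b_k=\sum_{p+q=k}h^{p,q}$ and $h^{p,q}=h^{q,p}$
(\cite[\S5]{DGMS}, \cite[Corollary 9.3]{Ue}). So $1=h^{1,1}+2h^{2,0}$, which
forces $h^{1,1}=1$ and $h^{2,0}=0$. Because $h^{2,0}$ is a bimeromorphic
invariant, $Z$ is bimeromorphic to a compact K\"ahler manifold with $h^{2,0}=0$.
Such a manifold is projective by Kodaira's theorem \cite{K}.
\end{proof}

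We can now move the thirteen points freely.

\begin{proposition}\label{move}
The surface $D\subset Z$ of Proposition \ref{build} is costable, and its class
$[D]\in H^2(Z,\R)$ is non-zero.
\end{proposition}

\begin{proof}
By adjunction, $\OO(-D)|_D\cong K_D$. In particular $[D]$ restricts to
$c_1(D)\neq0$, which proves the second assertion.

Since $K_Z\cong\OO(-2D)$, the Serre dual of $H^2(Z,T_Z(-D))$ is
$H^1(Z,\Omega^1_Z(-D))$. By Horikawa's criterion, it suffices to show that this
group vanishes. It sits in the exact sequence
$$H^0(D,\Omega^1_Z|_D)\to H^1(Z,\Omega^1_Z(-D))\to H^1(Z,\Omega^1_Z)
\stackrel{\rho}{\to}H^1(D,\Omega^1_Z|_D).$$
The rational surface $D$ has no non-zero holomorphic 1-forms or 2-forms, so the
conormal sequence
$$0\to K_D\to\Omega^1_Z|_D\to\Omega^1_D\to0$$
gives $H^0(D,\Omega^1_Z|_D)=0$. Moreover $\rho\neq0$, because its composite with
the natural map to $H^1(D,\Omega^1_D)$ sends the Chern class of $\OO(D)$ to
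$c_1(D)$. The source of $\rho$ is one-dimensional by Lemma \ref{hodge}, so
$\rho$ is injective. Hence $H^1(Z,\Omega^1_Z(-D))=0$.
\end{proof}

The number $13$ was chosen to lie between $3\cdot4$ and $4^2$, for the sake of
the next result.

\begin{proposition}\label{zero}
Let $Z$ be any compact complex 3-manifold with $b_2(Z)=1$, and let $D\subset Z$
be a smooth surface with $[D]\neq0$ in $H^2(Z,\R)$. If $D$ is the blow-up of
$\CP_2$ at $13$ distinct smooth points of an irreducible quartic curve, then
every meromorphic function on $Z$ is constant.
\end{proposition}

\begin{proof}
Let $A,B\subset D$ be the proper transforms of a general line and of the
quartic. Then
$$A^2=1,\quad c_1(D)\cdot A=3,\qquad
B^2=16-13=3,\quad c_1(D)\cdot B=12-13=-1.$$
Being irreducible curves of positive self-intersection, $A$ and $B$ meet every
effective divisor on $D$ non-negatively.

The class $\alpha=c_1(Z)-[D]$ restricts to $c_1(D)\neq0$, and therefore spans
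$H^2(Z,\R)$. Let $S\neq D$ be an irreducible surface in $Z$, and write
$[S]=r\alpha$. Then $S$ cuts out on $D$ an effective divisor, possibly zero, of
class $r\,c_1(D)$. Intersecting with $A$ and $B$ gives $3r\geq0$ and $-r\geq0$,
so $r=0$. As a non-zero effective divisor on a projective surface is never
homologous to zero, we conclude that
\begin{equation}\label{other}
[S]=0\qquad\mbox{and}\qquad S\cap D=\emptyset.
\end{equation}

Now let $f\not\equiv0$ be meromorphic on $Z$. Its divisor is homologous to zero.
Since $[D]\neq0$, it follows from (\ref{other}) that $D$ is not a component of
this divisor, and then that no component meets $D$. Thus every meromorphic
function $f\not\equiv0$ is holomorphic and nowhere zero near $D$. But if
$p\in D$, the meromorphic function $f-f(p)$ vanishes at $p$. It must therefore
vanish identically.
\end{proof}

It only remains to bend the conic into a quartic.

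\begin{theorem}
The class $\CC$ is not stable under small deformations. More precisely, there is
a family $Z_t$ of compact complex 3-manifolds such that $Z_0$ is bimeromorphic
to $\CP_3$, while for every $t\neq0$ the manifold $Z_t$ has algebraic dimension
$0$ and is not bimeromorphic to a K\"ahler manifold.
\end{theorem}

\begin{proof}
Take $(Z,D)$ as in Proposition \ref{build}. Choose as line at infinity the
tangent to the conic at a point which is not blown up. In suitable affine
coordinates the conic is then $y=x^2$, and the blown-up points are $(a_j,a_j^2)$
with $a_1,\dots,a_{13}$ distinct. Let $X_t$ be the blow-up of $\CP_2$ at the
points
$$(a_j,\;a_j^2+t\,a_j^4),\qquad j=1,\dots,13.$$
These surfaces form a family with $X_0=D$. By Proposition \ref{move}, for small
$t$ they embed as surfaces $D_t$ in a family $Z_t$ with $(Z_0,D_0)=(Z,D)$. The
family is differentiably trivial, so $b_2(Z_t)=1$ and $[D_t]\neq0$.

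When $t\neq0$, our $13$ points lie on the quartic $y=x^2+tx^4$. Being a graph,
this curve is irreducible and has no singular point in $\C^2$. By Proposition
\ref{zero}, all meromorphic functions on $Z_t$ are constant; that is, $Z_t$ has
algebraic dimension $0$. In particular $Z_t$ is not Moishezon, and so, by Lemma
\ref{hodge}, it is not of class $\CC$.
\end{proof}

\noindent{\bf Remarks.}
\begin{itemize}
\item Like the examples of \cite{LP}, the manifolds $Z_t$ are simply connected,
since blowing up and down does not change the fundamental group. The idea of
using special configurations of points to deal with every $t\neq0$, rather than
almost every $t$, also appears in \cite{LP}, where the configuration is a
triangle of lines. Our argument says nothing about the algebraic dimension of
twistor spaces, which that paper also studies.
\item The products $Z_t\times\CP_k$ give examples in every dimension greater
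than $3$. Indeed, they have $h^{2,0}=0$ for small $t$ by semi-continuity, so, as
in Lemma \ref{hodge}, they can be of class $\CC$ only if they are Moishezon. For
$t\neq0$ they are not, because all their meromorphic functions come from
$\CP_k$.
\end{itemize}

\end{document}
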